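\documentclass{iopart}

\usepackage{iopams}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\PP}{{\mathcal P}}

\newcommand{\dem}{\noindent{\em Proof: \;}}
\newcommand{\fdem}{\hfill $\square$\medskip}

\newtheorem{lema}{Lemma}[section]
\newtheorem{cor}[lema]{Corollary}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{corsn}{Corollary}
\newtheorem*{moser}{Twist Theorem}
\newtheorem*{herman}{Herman's Last Geometric Theorem}

\begin{document}

\title[Lagrange stability with a ghost]{On the Lagrange stability of mechanical systems with a ghost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when polynomial self-interactions confine a degree of freedom coupled to another one with negative kinetic energy. If their degrees differ, we characterize the potentials for which all motions are bounded in a robust way, with no need for a second first integral. If their degrees agree, every lower order coupling is harmless for a Diophantine frequency ratio, whereas at resonance such a coupling can produce runaway motions and even blow-up in finite time.
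\end{abstract}

\maketitle

\section{Introduction}

A mechanical system is \textit{Lagrange stable} if each of its motions is defined for all time and bounded in phase space. When the kinetic energy is positive definite and the potential tends to $+\infty$, this follows at once from the conservation of energy. The argument is lost if some degree of freedom is a \textit{ghost}, that is, if its kinetic energy is negative. Ghosts appear in higher derivative theories and in cosmology; see \cite{Sm} for their history. The basic model is
\begin{equation}\label{Newton}
\ddot x=-\partial_xV(x,y),\qquad \ddot y=\partial_yV(x,y),
\end{equation}
whose energy $H=(\dot x^2-\dot y^2)/2+V(x,y)$ gives no bound on the motion.

The two degrees of freedom can indeed feed each other without limit. For
$$V(x,y)=(x^2-y^2)/2+\mu xy$$
the variable $z=x+{\rm i}y$ satisfies $\ddot z=(-1+{\rm i}\mu)z$, which has exponentially growing solutions for every $\mu\neq0$. Runaway behaviour was long expected of any interacting ghost.

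In \cite{DMV}, Deffayet, Mukohyama and Vikman show that it is not inevitable. They prove Lagrange stability for
$$V(x,y)=(x^2-y^2)/2+\lambda\left((x^2-y^2-1)^2+4x^2\right)^{-1/2}$$
by means of a second first integral. Such an integral is destroyed by a typical perturbation, so this example does not tell whether a ghost can be confined without fine tuning. In \cite{DHMV}, the same authors and Held ask:
\begin{quote}
``Is the stable model [...] too specific or can stability be extended to a wider class of integrable and nonintegrable systems with ghosts?''
\end{quote}

They prove stability for a large integrable class, which contains polynomial potentials. For nonintegrable systems they propose stability criteria and give numerical evidence of bounded, or at least long-lived, motion. The proposal compares the \textit{self-interactions} $V_P(x)=V(x,0)$ and $V_G(y)=V(0,y)$ with the \textit{interaction} $V-V_P-V_G$. In \cite{Hel} it is summarized as follows:
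\begin{quote}
``Lagrange stability occurs whenever self-interaction potentials $V_P(x)$ and $V_G(y)$ -- each stable in relation to its respective kinetic term -- are `sufficiently dominant' in comparison to the coupled interactions [...], at least outside of a finite region of phase space.''
\end{quote}

More stable integrable examples are given in \cite{EGS}. In \cite{PTZ}, Pagani, Tecchiolli and Zerbini prove a stability theorem for nonintegrable ghosts, but only near an equilibrium. In \cite{IK}, Ilhan and Kovner find numerically no runaway for the quartic terms $\lambda(x^4-y^4)+\mu x^2y^2$ with $\mu$ small. To our knowledge, all the existing proofs of Lagrange stability for a coupled system \eref{Newton} rely on a second first integral.

We answer the question, and test the proposed criterion, for the polynomials whose interaction grows at most as fast as the self-interactions:

\bigskip
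\noindent\textbf{Hypothesis.}
{\it There are integers $1\leq m\leq n$, $n\geq2$, such that $V$ is a real polynomial whose monomials $x^jy^k$ satisfy $j/(2m)+k/(2n)\leq1$. The coefficient of $x^{2m}$ is $a>0$ and that of $y^{2n}$ is $-b<0$.}
\bigskip

The order $m\leq n$ is no restriction, because exchanging $x$ with $y$ and $V$ with $-V$ preserves \eref{Newton}. The excluded case $m=n=1$ is linear. For fixed $m$ and $n$, these potentials form an open subset $\PP$ of a finite dimensional vector space.

Denote by $V_0$ the sum of the terms of $V$ with $j/(2m)+k/(2n)=1$. We call the interaction \textit{negligible} if it is $o(x^{2m}+y^{2n})$ at infinity, which means that $V_0=ax^{2m}-by^{2n}$. If $m=n$ we put $\rho=(b/a)^{1/(2m)}$, the limiting frequency ratio of the two uncoupled oscillators at equal large energies. A number $\omega$ is Diophantine if $|q\omega-p|\geq cq^{-N}$ for some $c,N>0$ and all integers $p$ and $q\geq1$.

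\begin{teoA}
The system \eref{Newton} is Lagrange stable in each of the following cases:
\begin{enumerate}
\item $m<n$ and all the critical values of the two functions $y\mapsto V_0(\pm1,y)$ on $\R$ are positive.
\item $m=n$, the interaction is negligible and $\rho$ is Diophantine.
\item $m=n=2$ and $V_0=\lambda(x^4-y^4)+\mu x^2y^2$, where $\mu$ belongs to a certain set that depends only on $\lambda>0$ and has positive measure in every interval $(0,\mu_0)$.
\end{enumerate}
\end{teoA}

\begin{teoB}
\begin{enumerate}
\item Let $m<n$. If one of the functions $y\mapsto V_0(\pm1,y)$ has a local minimum with negative value, then there is an unbounded motion. It blows up in finite time if $m\geq2$.
\item Let $m=n$ and let $\rho$ be rational. There are $j,k\geq1$ with $j+k<2m$ such that, for $V=ax^{2m}-by^{2m}+\mu x^jy^k$ and any $\mu\neq0$, the unbounded motions have positive measure in every energy level.
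\item If $V-(x^8-y^8+x^3y^3)$ has degree at most five, then every energy level contains a nonempty open set of motions that blow up in finite time.
\item Let $m=n$. Every potential with negligible interaction is a limit in $\PP$ of potentials having motions that blow up in finite time.
\end{enumerate}
\end{teoB}

Call $V$ \textit{robustly stable} if all the potentials in a neighborhood of $V$ in $\PP$ are Lagrange stable.

\begin{corsn}
For $m<n$, a potential is robustly stable if and only if all the critical values of $y\mapsto V_0(\pm1,y)$ are positive. A potential with negligible interaction is robustly stable if and only if $m\neq n$.
\end{corsn}

So the dominance criterion is true for distinct degrees, even if dominance only means a small constant factor at infinity. For equal degrees it is false in this sense. It is then also false for negligible interactions, although it holds for them for almost every $b/a$. Within the Hypothesis, we leave undecided a nowhere dense set of potentials when $m<n$. When $m=n$ we do not treat the Liouville values of $\rho$ or general forms $V_0$.

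If $m<n$ are coprime, then $V_0=ax^{2m}+cx^my^n-by^{2n}$ and the only possible critical values are $a$ and $a+c^2/(4b)$. Hence every potential in $\PP$ is Lagrange stable. One of them is
$$V(x,y)=x^2/2+y^2/2-y^4/4+\mu xy,$$
which is chaotic for small $\mu\neq0$. To see this, fix an energy $E>0$ and use the angle $\varphi$ of the harmonic oscillator as time, as in \cite{HM}. The reduced Hamiltonian is $E+e-\mu\sqrt{2(E+e)}\,y\cos\varphi+O(\mu^2)$, where $e=\dot y^2/2-y^2/2+y^4/4$. Its Melnikov function along $y=\sqrt2/\cosh t$ is a nonzero multiple of $\sin t_0$, so there are transverse homoclinic orbits.

The tools are classical. Confinement by invariant curves near infinity goes back to the work of Morris \cite{Mor} and Dieckerhoff and Zehnder \cite{DZ} on forced oscillators. For $m<n$, a rescaling leads to the situation of Arnold's theorem on perpetual adiabatic invariance \cite{Ar}, and we prove the version we need. The escape at resonance is akin to the one found by Alonso and Ortega for asymmetric oscillators \cite{AO}.

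\section{Proof of the stability}

Let $\T=\R/\Z$. An \textit{essential curve} in $\T\times\R$ is a noncontractible simple closed curve. A map has the \textit{intersection property} if every noncontractible closed curve in its domain meets its image. It is enough to check this for smooth essential curves, since every neighborhood of a noncontractible closed curve contains one. We use the following two results.

\begin{moser}[\cite{Mos}]
There are an integer $r$ and $\eta>0$ with the following property. Let $\omega\in\R$ and let $(\theta,u)\mapsto(\theta+\omega+u+f(\theta,u),\,u+g(\theta,u))$ be a smooth embedding of $\T\times[-1,1]$ in $\T\times\R$ with the intersection property. If $\Vert f\Vert_{C^r}+\Vert g\Vert_{C^r}<\eta$, then it has an invariant essential curve.
\end{moser}

\begin{herman}[\cite{FK}]
Let $F$ be a smooth diffeomorphism of $\T\times\R$, isotopic to the identity and with the intersection property. If $\T\times\{0\}$ is invariant with Diophantine rotation number, then each of its neighborhoods contains other invariant essential curves.
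\end{herman}

Fix an energy $E$. Up to Corollary \ref{Torus}, we assume that $V$ is as in Theorem A(i). For $\varepsilon>0$ put $\delta=\varepsilon^{n-m}$ and
$$x=\varepsilon^{-n}X,\quad y=\varepsilon^{-m}Y,\quad \dot x=\varepsilon^{-mn}P,\quad \dot y=\varepsilon^{-mn}Q,\quad t=\varepsilon^{mn-m}\tau .$$
The function $V_\varepsilon(X,Y)=\varepsilon^{2mn}\left(V(\varepsilon^{-n}X,\varepsilon^{-m}Y)-E\right)$ is a polynomial in $(X,Y,\varepsilon)$ that equals $V_0$ at $\varepsilon=0$. The motions of energy $E$ become the solutions of
\begin{equation}\label{Scaled}
X'=\delta P,\qquad P'=-\delta\,\partial_XV_\varepsilon,\qquad Y'=Q,\qquad Q'=\partial_YV_\varepsilon
\end{equation}
on the level
\begin{equation}\label{Level}
Q^2/2-V_\varepsilon(X,Y)=P^2/2 .
\end{equation}

\begin{lema}\label{Area}
Let $\varepsilon=0$.
\begin{enumerate}
\item For each $(X,P)\neq(0,0)$, equation \eref{Level} defines a single regular closed curve in the $(Y,Q)$ plane, which is a periodic orbit of \eref{Scaled}.
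\item The area $A(X,P)>0$ enclosed by this curve is a smooth function and
$$\oint(P,-\partial_XV_0)\,d\tau=(\partial_PA,-\partial_XA)=:\xi_A .$$
\item Each level $A=I>0$ is a periodic orbit of $\xi_A$ around the origin. Its period $\Pi_0(I)$ satisfies $\Pi_0'(I)>0$.
\end{enumerate}
\end{lema}
\dem
\begin{enumerate}
\item We have $V_0(\lambda^nX,\lambda^mY)=\lambda^{2mn}V_0(X,Y)$ for $\lambda>0$, and $V_0(0,Y)=-bY^{2n}$. So our assumption says that $\partial_YV_0\neq0$ at every point, other than the origin, where $V_0\leq0$. The set of $Y$ with $V_0(X,Y)>-P^2/2$ is bounded and contains zero. It is an interval, for otherwise $V_0(X,\cdot)$ would have a local minimum outside it. At its endpoints $\partial_YV_0\neq0$, and the claim follows.

\item Smoothness follows from the regularity of the curve. For the formula, differentiate $A=2\int(P^2+2V_0)^{1/2}\,dY$, taken over the interval above, and use $d\tau=dY/Q$.

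\item We have $A(\lambda^nX,\lambda^{mn}P)=\lambda^{mn+m}A(X,P)$. Hence each orbit of this scaling meets each level of $A$ exactly once, transversally, and the levels are regular closed curves. The scaling multiplies areas in the $(X,P)$ plane by $\lambda^{mn+n}$. Therefore the level $A=I$ encloses an area $cI^\gamma$, where $c>0$ and $\gamma=(mn+n)/(mn+m)>1$. The period is the derivative of this area, $\Pi_0(I)=c\gamma I^{\gamma-1}$.
\end{enumerate}
\fdem

Let $N_\varepsilon$ be the part of the level \eref{Level} lying over the annulus $1/4\leq A(X,P)\leq4$. As a polynomial in $Y$, the leading term of $V_\varepsilon$ is always $-bY^{2n}$, so the sets $N_\varepsilon$ are uniformly bounded for $|\varepsilon|\leq1$. By Lemma \ref{Area} and the implicit function theorem, their fibers are still single regular closed curves when $|\varepsilon|$ is small.

On each fiber, follow the last two equations of \eref{Scaled} with $X$ frozen. Let $\theta\in\T$ be the time elapsed from the point of largest $Y$, divided by the period. This parametrizes $N_\varepsilon$ by $(X,P,\theta)$, smoothly in $\varepsilon$, including $\varepsilon=0$. Along \eref{Scaled} we have $\theta'>0$ for small $|\varepsilon|$, because this holds at $\varepsilon=0$. Taking $\theta$ as time,
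\begin{equation}\label{Standard}
\frac{d}{d\theta}(X,P)=\delta f(X,P,\theta,\varepsilon),\qquad \int_0^1f(X,P,\theta,0)\,d\theta=\xi_A(X,P),
\end{equation}
with $f$ smooth.

\begin{lema}\label{Averaging}
For every integer $L\geq0$ and small $|\varepsilon|$ there is a change of variables $(X,P)=\zeta+\delta v(\zeta,\theta,\varepsilon)$, defined near $1/2\leq A(\zeta)\leq2$, that transforms \eref{Standard} into
$$\frac{d\zeta}{d\theta}=\delta\left(\bar f(\zeta,\varepsilon)+\varepsilon^Lg(\zeta,\theta,\varepsilon)\right),\qquad \bar f(\cdot,0)=\xi_A .$$
The functions $v$, $\bar f$ and $g$ are smooth in all their arguments.
\end{lema}
\dem
For $L=0$ take $v=0$, $\bar f=\xi_A$ and $g=f-\xi_A$. Given the equation for $L$, let $\bar g$ be the mean of $g$ in $\theta$ and choose a smooth $\tilde v$, periodic in $\theta$, with $\partial_\theta\tilde v=g-\bar g$. The substitution $\zeta=\tilde\zeta+\delta\varepsilon^L\tilde v(\tilde\zeta,\theta,\varepsilon)$ gives
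$$\frac{d\tilde\zeta}{d\theta}=\delta\left(\bar f+\varepsilon^L\bar g+\delta\varepsilon^L\tilde g\right)$$
with $\tilde g$ smooth. Since $\varepsilon$ divides $\delta$, this is the equation for $L+1$. The added term $\varepsilon^L\bar g$ vanishes at $\varepsilon=0$; for $L=0$ this follows from \eref{Standard}.
\fdem

Take $L=(n-m)(r+3)$, with $r$ from the Twist Theorem, so that $\varepsilon^L=\delta^{r+3}$. In the $\zeta$ annulus we use the coordinates $I=A(\zeta)$ and an angle $\varphi\in\T$ with positive derivative along $\xi_A$. For small $\varepsilon>0$ the flow is transverse to the sections $\varphi={\rm const}$. Taking $\varphi$ as time and $\vartheta=\delta\theta$, we get
\begin{equation}\label{SlowTime}
\begin{array}{l}
dI/d\varphi=f_1(I,\varphi,\varepsilon)+\delta^{r+3}g_1(I,\varphi,\vartheta/\delta,\varepsilon),\\[3pt]
d\vartheta/d\varphi=f_2(I,\varphi,\varepsilon)+\delta^{r+3}g_2(I,\varphi,\vartheta/\delta,\varepsilon).
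\end{array}
\end{equation}
Here the $f_i$ and $g_i$ are smooth, $f_1(I,\varphi,0)=0$ and $\int_0^1f_2(I,\varphi,0)\,d\varphi=\Pi_0(I)$. In particular $I$ varies by $O(\varepsilon)$ in one turn of $\varphi$, and the return map $F_\varepsilon:(\theta,I)\mapsto(\theta_1,I_1)$ of the section $\varphi=0$ is defined for $3/4\leq I\leq5/4$.

\begin{lema}\label{Intersection}
The map $F_\varepsilon$ has the intersection property.
\end{lema}
\dem
Let $\alpha=P\,dX-\delta Q\,dY$. The system \eref{Scaled} is Hamiltonian for the symplectic form $d\alpha$, and \eref{Level} is a level of its Hamiltonian. So the kernel of $d\alpha$ on $N_\varepsilon$ is the direction of the flow, and $d\alpha$ is an area form on the section. By Stokes' theorem on a tube of trajectories, $\alpha$ has the same integral over a smooth essential curve and over its image. If these were disjoint, they would bound an annulus of zero area.
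\fdem

\begin{cor}\label{Torus}
For every small $\varepsilon>0$, there is an invariant torus in $N_\varepsilon$ that separates its two boundary components.
\end{cor}
\dem
As functions of $(\vartheta,I,\varphi)$, the last terms in \eref{SlowTime} are $O(\delta^2)$ in the $C^{r+1}$ norm. Without them the system does not depend on $\vartheta$ and is smooth in $\varepsilon$. Therefore
$$\vartheta_1=\vartheta+\Pi(I,\varepsilon)+O(\delta^2),\qquad I_1=G(I,\varepsilon)+O(\delta^2),$$
where $\Pi$ and $G$ are smooth, $\Pi(\cdot,0)=\Pi_0$, and the errors are measured in the $C^r$ norm in $(\vartheta,I)$.

By Lemma \ref{Intersection}, each circle $I={\rm const}$ meets its image, so $G(I,\varepsilon)-I=O(\delta^2)$ for each $I$. By Taylor's formula in $\varepsilon$, the function $G-I$ is $\delta^2$ times a smooth function. Now substitute $\vartheta=\delta\theta$ and $I=1+\delta u/\Pi_0'(1)$, with $|u|\leq1$. We obtain
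$$\theta_1=\theta+\Pi(1,\varepsilon)/\delta+u+O(\varepsilon),\qquad u_1=u+O(\varepsilon)$$
in the $C^r$ norm in $(\theta,u)$. The Twist Theorem gives an invariant essential curve.

The trajectories through this curve form an invariant torus on which $I=1+O(\varepsilon)$. It cuts each section $\varphi={\rm const}$ along an essential curve depending continuously on $\varphi$. Thus it separates $I=1/2$ from $I=2$, and hence the two boundary components of $N_\varepsilon$.
\fdem

We turn to the case $m=n\geq2$, in which the two frequencies are comparable. Fix $a,b>0$ and consider
$$V=ax^{2m}-by^{2m}+W,\qquad W=W_{2m}+W_{2m-1}+\cdots+W_0,$$
where $W_l$ is any homogeneous polynomial of degree $l$. Let $C$ be the function of least period one defined by
$$C''=-m\nu^2C^{2m-1},\quad C(0)=1,\quad C'(0)=0,\qquad \nu=4\int_0^1(1-\xi^{2m})^{-1/2}d\xi .$$
It is even, it decreases on $[0,1/2]$, and it satisfies $C(t+1/2)=-C(t)$ and $C'^2=\nu^2(1-C^{2m})$. Introduce amplitudes $R,S>0$ and angles $\varphi,\theta\in\T$ by
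$$x=RC(\varphi),\quad \dot x=\frac{\sqrt{2a}}{\nu}R^mC'(\varphi),\quad y=SC(\theta),\quad \dot y=\frac{\sqrt{2b}}{\nu}S^mC'(\theta),$$
and put $s=1/S$ and $z=R/S$. Then $H=aR^{2m}-bS^{2m}+W$, and the equation $H=E$ reads
\begin{equation}\label{Zeq}
az^{2m}-b+\sum_{d=0}^{2m}s^d\,W_{2m-d}\left(zC(\varphi),C(\theta)\right)-Es^{2m}=0 .
\end{equation}

\begin{lema}\label{Infinity}
Suppose that the coefficients of $W_{2m}$ are small enough, depending only on $a$, $b$ and $m$. Then there is $s_0>0$ such that:
\begin{enumerate}
\item For $|s|\leq s_0$, equation \eref{Zeq} has a unique nonnegative solution $z(s,\theta,\varphi)$, which is positive and smooth. The variables $(s,\theta,\varphi)\in(0,s_0)\times\T^2$ parametrize the complement of a compact set in the level $H=E$.
\item In this region, with $h=\rho^{-m}z^{m+1}$, the motion is given by
\begin{equation}\label{Reduced}
\frac{d\theta}{d\varphi}=h-\frac{s\,\partial_sh}{m+1},\qquad \frac{ds}{d\varphi}=\frac{s\,\partial_\theta h}{m+1}.
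\end{equation}
These are Hamilton's equations for the function $Jh$ in the variables $(\theta,J)$, where $J$ is a positive constant times $s^{-m-1}$.
\item In this region $0<dt/d\varphi\leq{\rm const}\cdot s^{m-1}$.
\end{enumerate}
\end{lema}
\dem
For $z\geq0$ outside a fixed small neighborhood of $\rho$, we have $|az^{2m}-b|\geq c(1+z^{2m})$ with $c>0$, and this exceeds the other terms of \eref{Zeq}. Inside that neighborhood those terms are $C^1$ small and $\rho$ is a simple root of $az^{2m}-b$. This gives $z(s,\theta,\varphi)$. On the rest of the level $y$ and $\dot y$ are bounded, and then $H=E$ bounds $x$ and $\dot x$. This proves (i).

Put $I=c_m\sqrt a\,R^{m+1}$ and $J=c_m\sqrt b\,S^{m+1}$, with $c_m=\sqrt2\,m\nu/(m+1)$. The identity $mC'^2-CC''=m\nu^2$ gives $d\dot x\wedge dx=dI\wedge d\varphi$ and $d\dot y\wedge dy=dJ\wedge d\theta$. Hence \eref{Newton} becomes
$$\dot\varphi=\partial_IH,\quad \dot I=-\partial_\varphi H,\quad \dot\theta=-\partial_JH,\quad \dot J=\partial_\theta H .$$
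The $z$ derivative of the left side of \eref{Zeq} at the root is bounded below by a positive constant. So $\partial_IH\geq cS^{m-1}$ for some $c>0$, which is (iii). On the level we have $I=Jh$, and implicit differentiation gives $d\theta/d\varphi=\partial_J(Jh)$ and $dJ/d\varphi=-\partial_\theta(Jh)$. Since $J\partial_J=-(m+1)^{-1}s\,\partial_s$, this is \eref{Reduced}.
\fdem

The system \eref{Reduced} is smooth at $s=0$, which is an invariant torus at infinity carrying the equation $d\theta/d\varphi=h(0,\theta,\varphi)$. Denote its rotation number by $\rho_\infty$. It depends only on the terms of $V$ of degree $2m$, and $\rho_\infty=\rho$ if $W_{2m}=0$.

\begin{cor}\label{Diophantine}
Under the assumption of Lemma \ref{Infinity}, if $\rho_\infty$ is Diophantine then all the motions of energy $E$ are bounded.
\end{cor}
\dem
In \eref{Reduced} replace $h$ by $\rho+\chi(s)(h-\rho)$, where $\chi$ is smooth, equals one near zero and is supported in $(-s_0,s_0)$. Put $s=u^2$, so that the second equation becomes $du/d\varphi=u\,\partial_\theta h/(2m+2)$. The time one map $F$ is a smooth diffeomorphism of the whole cylinder $(\theta,u)\in\T\times\R$, isotopic to the identity. It commutes with $u\mapsto-u$ and preserves $\Gamma=\T\times\{0\}$, on which it is minimal by Denjoy's theorem.

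Suppose that a smooth essential curve is disjoint from its image, and let $D$ be the closed region below it. Then $F$ or $F^{-1}$ maps $D$ into its interior. By minimality, $D\cap\Gamma$ is empty or equal to $\Gamma$, and in the second case $\Gamma$ lies in the interior of $D$. In both cases the curve misses $\Gamma$. But on each side of $\Gamma$ the map $F$ is Hamiltonian in $(\theta,J)$, so it preserves the integral of $J\,d\theta$ over closed curves. The curve and its image would then bound an annulus of zero area. This contradiction shows that $F$ has the intersection property.

By Herman's Last Geometric Theorem, there are other invariant essential curves arbitrarily close to $\Gamma$. They are disjoint from $\Gamma$ by minimality, and by symmetry we can take them in $u>0$. Since $ds/d\varphi=O(s)$, the trajectories through them form tori on which $s$ is positive and arbitrarily small. In particular $\chi=1$ near these tori, so they are invariant for the original system. Each of them bounds a compact invariant part of the level $H=E$, and these parts exhaust the level.
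\fdem

\noindent\textit{Proof of Theorem A:}
(i) Take a motion and let $E$ be its energy. For $\varepsilon$ small enough, its rescaled initial point $(X,P)$ lies inside the curve $A=1/4$. The motion cannot meet the invariant torus of Corollary \ref{Torus}, so $(X,P)$ never reaches the curve $A=4$. Thus $x$ and $\dot x$ are bounded. The equation $\dot y^2/2-V(x,y)=\dot x^2/2-E$ then bounds $y$ and $\dot y$, and the motion is defined for all time.

(ii) Here $W_{2m}=0$ and $\rho_\infty=\rho$, so Corollary \ref{Diophantine} applies to every energy.

(iii) Take $a=b=\lambda$ and $W_4=\mu x^2y^2$, with $0\leq\mu\leq\mu_0$ and $\mu_0$ small. At $s=0$ we have
$$\lambda z^4+\mu z^2C(\varphi)^2C(\theta)^2=\lambda,\qquad h=z^3 .$$
For $\mu>0$ this gives $0<h\leq1$, and along each solution $h=1$ only at isolated times. So the lift of the time one map moves every point by less than one, and $\rho_\infty(\mu)<1=\rho_\infty(0)$.

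We conclude with an argument of Herman \cite{Her}. Let $\mathcal D$ be the set of $\mu\in(0,\mu_0)$ for which $\rho_\infty(\mu)$ is Diophantine. Since $\rho_\infty$ is continuous and not constant, $\rho_\infty(\mathcal D)$ has positive measure. For $\mu\in\mathcal D$ the circle map is smoothly conjugate to a rotation, as is every smooth circle diffeomorphism with Diophantine rotation number \cite{Yo}. Applying this conjugacy to the whole family, we get
$$|\rho_\infty(\mu')-\rho_\infty(\mu)|\leq K(\mu)\,|\mu'-\mu|,\qquad \mu'\in[0,\mu_0].$$
Hence $\mathcal D$ is a countable union of sets on which $\rho_\infty$ is Lipschitz, and it cannot have measure zero. Corollary \ref{Diophantine} applies to every $\mu\in\mathcal D$, whatever the lower order terms and the energy.
\fdem

\section{Proof of the instability}

For distinct degrees, the escape takes place along a valley on which the potential is negative. We use the topological method of Wa\.zewski \cite{Wa}.

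\begin{lema}\label{Valley}
Let $m<n$ and suppose that $g(y)=V_0(1,y)$ has a local minimum with negative value. Then there are $c>0$ and a motion such that $x\geq1$ and $\dot x\geq cx^m$ on its whole forward interval of existence.
\end{lema}
\dem
Choose $c_-<c_+$ with $g<0$ on $[c_-,c_+]$ and $g'(c_-)<0<g'(c_+)$. Put $\kappa=m/n<1$ and, for $x_0\geq1$,
$$\Sigma=\{(x,y)\ :\ x\geq x_0,\ c_-x^\kappa\leq y\leq c_+x^\kappa\}.$$
Uniformly in $\Sigma$, as $x\to\infty$,
$$V=x^{2m}\left(g(y/x^\kappa)+o(1)\right),\qquad \partial_yV=x^{2m-\kappa}\left(g'(y/x^\kappa)+o(1)\right),$$
and $\partial_xV=O(x^{2m-1})$. Take $x_0$ large. A motion of zero energy in $\Sigma$ satisfies $\dot x^2=\dot y^2-2V\geq c^2x^{2m}$ for some $c>0$. So if it starts with $\dot x>0$, it has $\dot x\geq cx^m$ as long as it stays in $\Sigma$.

Let $\psi_\pm=y-c_\pm x^\kappa$, and suppose that $\psi_\pm=\dot\psi_\pm=0$ at some moment. Then $\dot y=c_\pm\kappa x^{\kappa-1}\dot x$ is small compared with $\dot x$, and the energy equation gives $\dot x^2=O(x^{2m})$. Therefore
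$$\ddot\psi_\pm=x^{2m-\kappa}\left(g'(c_\pm)+o(1)\right)+O(x^{2m+\kappa-2}).$$
Since $\kappa<1$, this has the sign of $g'(c_\pm)$ when $x_0$ is large. It follows that a motion reaching one of the two sides $\psi_\pm=0$ leaves $\Sigma$ immediately, whether it arrives transversally or not.

Consider the initial conditions $x=x_0$, $y=\xi x_0^\kappa$ and $\dot y=\xi\kappa x_0^{\kappa-1}\dot x$, where $\xi\in[c_-,c_+]$ and $\dot x>0$ is determined by $H=0$. By the previous paragraph and continuous dependence, the values of $\xi$ whose motion first leaves through a given side form a relatively open set. These two sets are disjoint and contain $c_-$ and $c_+$ respectively. By connectedness, some motion never leaves $\Sigma$.
\fdem

From now on $m=n\geq2$ and we keep the notation of Lemma \ref{Infinity}. To excite an arbitrary resonance we need the Fourier coefficients
$$c_j(l)=\int_0^1C(t)^j\,{\rm e}^{2\pi{\rm i}lt}\,dt,\qquad j\geq1,\quad l\in\Z .$$
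They are real and even in $l$, and they vanish if $j+l$ is odd.

\begin{lema}\label{Fourier}
For each $j\geq1$ we have $c_j(l)\neq0$ for all large $l$ with $j+l$ even.
\end{lema}
\dem
Near zero, $t\mapsto C(t-1/4)$ is the inverse of $\Phi(\zeta)=\nu^{-1}\int_0^\zeta(1-\xi^{2m})^{-1/2}d\xi$. Put $\beta=\tan(\pi/(2m))/4$. By the Schwarz--Christoffel formula in the variable $\zeta^{2m}$, the function $\Phi$ maps the sector $0<\arg\zeta<\pi/(2m)$ conformally onto the triangle with vertices $0$, $1/4$ and $1/4+{\rm i}\beta$. These are the images of $0$, $1$ and $\infty$.

By repeated reflection in the sides issuing from zero, $C(t-1/4)$ is holomorphic in a regular $2m$--gon that has $\pm1/4\pm{\rm i}\beta$ among its vertices. One more reflection extends it across the open sides of the polygon. The rectangle spanned by those four vertices lies in the closed polygon. Since $C(t+1/2)=-C(t)$, we conclude that $C$ is holomorphic at every point of the strip $|{\rm Im}\,t|\leq\beta$ except $\pm{\rm i}\beta+\Z/2$. Inverting the expansion of $\Phi$ at infinity, we see that $C$ has a convergent Puiseux series at ${\rm i}\beta$. Its leading term is a nonzero multiple of $(t-{\rm i}\beta)^{-1/(m-1)}$.

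In the integral for $c_j(l)$ with $l>0$, move the path slightly above ${\rm Im}\,t=\beta$, with a loop passing below each of the two singular points in a period. The contributions of the two loops differ by the factor $(-1)^{j+l}$. By Hankel's formula for $1/\Gamma$, as in \cite{FO}, each of them is asymptotic to a nonzero constant times
$$\frac{l^{j/(m-1)-1}}{\Gamma(j/(m-1))}\,{\rm e}^{-2\pi\beta l}.$$
The rest of the path contributes an exponentially smaller amount.
\fdem

\begin{cor}\label{Sign}
Let $p,q$ be coprime positive integers and let $j,k\geq1$ have the parities of $p,q$ respectively. Then the function
$$w_{jk}(\theta)=\int_0^qC(\varphi)^j\,C(\theta+p\varphi/q)^k\,d\varphi$$
takes both signs.
\end{cor}
\dem
We have $w_{jk}(\theta)=q\sum_{l\in\Z}c_j(lp)\,c_k(lq)\,{\rm e}^{2\pi{\rm i}lq\theta}$. The term $l=0$ vanishes because $j$ or $k$ is odd. The terms with $l$ large and odd do not vanish, by Lemma \ref{Fourier}.
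\fdem

Suppose now that $\rho=p/q$ in lowest terms. Let $G:(\theta,s)\mapsto(\theta_1,s_1)$ be the map of \eref{Reduced} from $\varphi=0$ to $\varphi=q$; we subtract $p$ from the lift of $\theta_1$. It is defined and injective for small $|s|$, and on $s>0$ it preserves the area $s^{-m-2}\,d\theta\,ds$. If $\Delta(z)$ denotes the sum of the terms of \eref{Zeq} other than $az^{2m}-b$, then to first order in $\Delta$,
\begin{equation}\label{FirstOrder}
h=\rho-c_0\,\Delta(\rho)+\cdots,\qquad c_0=\frac{m+1}{2ma\rho^{2m-1}} .
\end{equation}

\begin{lema}\label{Escape}
Let $W$ be the sum of $\mu x^jy^k$ and terms of lower degree, where $\mu\neq0$ and $d=2m-j-k$ is $1$ or $2$. On every energy level:
\begin{enumerate}
\item If $w_{jk}$ takes both signs, the unbounded motions have positive measure.
\item If $\mu w_{jk}$ has a zero with positive derivative and $d<m-1$, then a nonempty open set of motions blows up in finite time.
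\end{enumerate}
\end{lema}
\dem
By \eref{FirstOrder}, $h=\rho-c_0\mu\rho^js^dC(\varphi)^jC(\theta)^k$ up to $s^{d+1}$ times a smooth function. Put $w=c_0\mu\rho^jw_{jk}/(m+1)$. Integrating \eref{Reduced},
\begin{equation}\label{Map}
\begin{array}{l}
\theta_1=\theta-(m+1-d)\,s^d\,w(\theta)+O(s^{d+1}),\\[3pt]
s_1=s-s^{d+1}w'(\theta)+O(s^{d+2}).
\end{array}
\end{equation}
Note that $m+1-d>0$. In both cases we can choose $\theta_-<\theta_+<\theta_-+1$ with $w(\theta_-)<0<w(\theta_+)$. Let $D=[\theta_-,\theta_+]\times(0,\sigma]$. The displacement of $\theta$ is small, and near $\theta_\pm$ it points inwards. So for $\sigma$ small there is $c>0$ such that, on $D$,
\begin{equation}\label{Trap}
\theta_-+cs_1^d\leq\theta_1\leq\theta_+,\qquad s/2\leq s_1\leq2s .
\end{equation}
\begin{enumerate}
\item By \eref{Trap}, the exit set $D\setminus G^{-1}(D)$ lies in $s\geq\sigma/2$ and has finite area. The set $B=D\setminus G(D)$ contains the points of $D$ with $\theta<\theta_-+cs^d$. It has infinite area, because $\int_0^\sigma s^{d-m-2}\,ds$ diverges.

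To each point of $B$ whose orbit leaves $D$, assign its first iterate in the exit set. This assignment is injective, since no point of $B$ has a preimage in $D$, and it preserves area. So these points have finite area, and the set $B_\infty$ of points of $B$ that never leave $D$ has infinite area.

The sets $G^l(B_\infty)$, $l\geq0$, are pairwise disjoint, and $D\cap\{s\geq\sigma'\}$ has finite area for every $\sigma'>0$. By the Borel--Cantelli lemma, almost every orbit starting in $B_\infty$ visits this last set only finitely many times. Hence $s\to0$ along almost every such orbit.

\item Take $[\theta_-,\theta_+]$ so close to the given zero that $w'>0$ on it. For $\sigma$ small, \eref{Map} gives $s_1\leq s-c's^{d+1}$ on $D$, with $c'>0$. Together with \eref{Trap}, this shows that $G(D)\subset D$ and that the $l$--th iterate of any point of $D$ has $s_l=O(l^{-1/d})$. By Lemma \ref{Infinity}(iii), the total time elapsed is at most a constant times $\sum_ls_l^{m-1}$, which is finite because $m-1>d$.
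\end{enumerate}
\fdem

\noindent\textit{Proof of Theorem B:}
(i) Changing $x$ to $-x$ if necessary, Lemma \ref{Valley} gives a motion with $x\geq1$ and $\dot x\geq cx^m$. If its forward interval of existence is finite, it blows up. Otherwise $m=1$ and $x\to\infty$.

(ii) Write $\rho=p/q$ in lowest terms. Take $(j,k)=(2m-3,1)$ if $p$ and $q$ are odd, $(2m-2,1)$ if $p$ is even, and $(1,2m-2)$ if $q$ is even. Then Corollary \ref{Sign} and Lemma \ref{Escape}(i) apply.

(iii) Here $m=4$, $p=q=1$, $j=k=3$ and $d=2<m-1$. The function $C(\varphi-1/4)$ is odd, so $w_{33}(-1/4)=0$. Moreover $C'(\varphi-1/4)$ has the sign of $C(\varphi)$, so
$$w_{33}'(-1/4)=3\int_0^1C(\varphi)^3\,C(\varphi-1/4)^2\,C'(\varphi-1/4)\,d\varphi>0 .$$
Lemma \ref{Escape}(ii) applies.

(iv) After an arbitrarily small change of $b$, we have $\rho=p/q$ with $p$ and $q$ odd and coprime. By Corollary \ref{Sign} there is $\theta_*$ with $w_{2m-1,1}'(\theta_*)>0$. Choose $\sigma\in\R$ so that
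$$w(\theta)=\rho^{2m-1}w_{2m-1,1}(\theta)+\sigma q\int_0^1C(t)^{2m}\,dt$$
vanishes at $\theta_*$, and add $W_{2m}=\mu(x^{2m-1}y+\sigma y^{2m})$ to the potential. By \eref{FirstOrder}, on the circle $s=0$ we have
$$\theta_1=\theta-\mu c_0w(\theta)+O(\mu^2)$$
in the $C^1$ norm. So for every small $\mu>0$ there is a fixed point near $\theta_*$ with multiplier $\Lambda\in(0,1)$.

By \eref{Reduced}, the differential of $G$ at this point is triangular, with eigenvalues $\Lambda=\exp\int_0^q\partial_\theta h\,d\varphi$ and $\Lambda^{1/(m+1)}$. The point is therefore a sink of $G$. Along the nearby orbits with $s>0$, the variable $s$ tends to zero geometrically. By Lemma \ref{Infinity}(iii), the corresponding motions blow up in finite time.
\fdem

\noindent\textit{Proof of the Corollary:}
Let $m<n$. The condition on the critical values says that no point of the compact curve $x^{2m}+y^{2n}=1$ satisfies both $V_0\leq0$ and $\partial_yV_0=0$. It is thus open in $\PP$, and it implies robust stability by Theorem A(i).

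If it fails, one of the functions $g=V_0(\pm1,\cdot)$ has a critical point $y_*$ with $g(y_*)\leq0$. We have $y_*\neq0$ because $g(0)=a>0$. Decreasing $a$ slightly, we may assume that $g(y_*)<0$. If $y_*$ is a local extremum, then $g$ has a negative local minimum, either at $y_*$ or between $0$ and $y_*$. Otherwise $g'$ has the same sign on both sides of $y_*$. An arbitrarily small change of $b$ then gives $g'(y_*)$ the opposite sign and creates a negative local minimum nearby. In every case Theorem B(i) gives unstable potentials arbitrarily close to $V$.

Finally, suppose that the interaction is negligible. If $m<n$, the only critical value is $a>0$, so $V$ is robustly stable. If $m=n$, it is not, by Theorem B(iv).
\fdem

\References

\bibitem[AO]{AO}
Alonso J M, Ortega R 1998 \emph{Roots of unity and unbounded motions of an asymmetric oscillator}, J. Differential Equations {\bf 143} 201--20.

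\bibitem[Ar]{Ar}
Arnold V I 1963 \emph{Small denominators and problems of stability of motion in classical and celestial mechanics}, Russian Math. Surveys {\bf 18} (6) 85--191.

\bibitem[DHMV]{DHMV}
Deffayet C, Held A, Mukohyama S, Vikman A 2023 \emph{Global and local stability for ghosts coupled to positive energy degrees of freedom}, JCAP {\bf 11} 031, arXiv:2305.09631.

\bibitem[DMV]{DMV}
Deffayet C, Mukohyama S, Vikman A 2022 \emph{Ghosts without runaway instabilities}, Phys. Rev. Lett. {\bf 128} 041301.

\bibitem[DZ]{DZ}
Dieckerhoff R, Zehnder E 1987 \emph{Boundedness of solutions via the twist-theorem}, Ann. Scuola Norm. Sup. Pisa {\bf 14} 79--95.

\bibitem[EGS]{EGS}
Errasti D\'iez V, Gaset Rif\`a J, Staudt G 2024 \emph{Foundations of ghost stability}, arXiv:2408.16832.

\bibitem[FK]{FK}
Fayad B, Krikorian R 2009 \emph{Herman's last geometric theorem}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 42} 193--219.

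\bibitem[FO]{FO}
Flajolet P, Odlyzko A 1990 \emph{Singularity analysis of generating functions}, SIAM J. Discrete Math. {\bf 3} 216--40.

\bibitem[Hel]{Hel}
Held A 2025 \emph{Global stability of ghostly field theories: Classical scattering in $(N+1)$ dimensions}, arXiv:2509.18049.

\bibitem[Her]{Her}
Herman M R 1977 \emph{Mesure de Lebesgue et nombre de rotation}, Lecture Notes in Math. {\bf 597}, Springer, 271--93.

\bibitem[HM]{HM}
Holmes P J, Marsden J E 1982 \emph{Horseshoes in perturbations of Hamiltonian systems with two degrees of freedom}, Comm. Math. Phys. {\bf 82} 523--44.

\bibitem[IK]{IK}
Ilhan I B, Kovner A 2013 \emph{Some comments on ghosts and unitarity: the Pais--Uhlenbeck oscillator revisited}, Phys. Rev. D {\bf 88} 044045.

\bibitem[Mor]{Mor}
Morris G R 1976 \emph{A case of boundedness in Littlewood's problem on oscillatory differential equations}, Bull. Austral. Math. Soc. {\bf 14} 71--93.

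\bibitem[Mos]{Mos}
Moser J 1962 \emph{On invariant curves of area-preserving mappings of an annulus}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II 1--20.

\bibitem[PTZ]{PTZ}
Pagani E, Tecchiolli G, Zerbini S 1987 \emph{On the problem of stability for higher-order derivative Lagrangian systems}, Lett. Math. Phys. {\bf 14} 311--9.

\bibitem[Sm]{Sm}
Smilga A 2026 \emph{Higher derivatives and ghosts through three centuries}, arXiv:2611.34097.

\bibitem[Wa]{Wa}
Wa\.zewski T 1947 \emph{Sur un principe topologique de l'examen de l'allure asymptotique des int\'egrales des \'equations diff\'erentielles ordinaires}, Ann. Soc. Polon. Math. {\bf 20} 279--313.

\bibitem[Yo]{Yo}
Yoccoz J-C 1984 \emph{Conjugaison diff\'erentiable des diff\'eomorphismes du cercle dont le nombre de rotation v\'erifie une condition diophantienne}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 17} 333--59.

\endrefs

\end{document}
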